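# Resolving symplectic 4-orbifolds by capping Kähler potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Weimin Chen's theorem that the underlying space of a symplectic 4-orbifold is a symplectic orbifold with isolated singularities, and has an equivariant symplectic resolution. The orbifold is Kähler near its singular set, and the new forms come from three applications of the regularized maximum. The first application is the pull-back of the original form by an explicit radial map. This gives Chen's sharp conclusion that the form changes only near finitely many points.

## 1. Introduction

### Setting

Let $(X,\omega)$ be a closed, connected, effective symplectic 4-orbifold, and let a finite group $G$ act on it by symplectomorphisms. "Invariant" means $G$-invariant. Write $\Gamma_p\subset U(2)$ for the local group at $p$. The lifts to a chart of the elements of $G$ fixing $p$ form a finite group $\hat\Gamma_p$, in which $\Gamma_p$ is normal. It is the local group of $X/G$.

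A *reflection* is a nontrivial element of $U(2)$ fixing a complex line, its *mirror*. The set $\Sigma=\{p:\Gamma_p\ne1\}$ has three parts:

- $\Sigma^0$, where $\Gamma_p$ contains no reflection;
- $\Sigma^*$, where $\Gamma_p=\mathbb Z_m$ acts by $(z,w)\mapsto(z,\zeta w)$, $\zeta^m=1$;
- $\Sigma^1$, the remaining points.

The set $P=\Sigma^0\cup\Sigma^1$ is finite, and $\Sigma^*$ is a symplectic surface. Let $\Sigma_i$ be the closures of the components of $\Sigma^*$.

The underlying space of $X$ is itself a smooth orbifold $|X|$ with isolated singularities. It is a manifold along $\Sigma^*$. Its local group at $p\in P$ is $\Gamma_p/N_p$, where $N_p$ is generated by the reflections in $\Gamma_p$. We construct its charts in Section 3.

### The theorems

**Theorem A.** *There is an invariant open neighbourhood $O$ of $\Sigma$ such that, for every neighbourhood $U$ of $\Sigma^1$, the orbifold $|X|$ carries an invariant symplectic form $\omega'$ with the following properties.*

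1. *$\omega'=\omega$ off $\Sigma^*\cup U$, and the two forms induce the same area form on $\Sigma^*\setminus U$.*
2. *On $O$, the form $\omega'$ is Kähler for an invariant complex structure in which each $\Sigma_i$ is a complex curve. Away from $\Sigma^1$ these curves are smooth, embedded and disjoint.*

**Theorem B.** *There are a closed $G$-manifold $\tilde X$, the minimal resolution of $|X|$, and an equivariant continuous map $\pi:\tilde X\to X$ with the following properties.*

1. *$\pi$ is a diffeomorphism onto the smooth locus of $|X|$ over that locus. The fibre over a singular point of $|X|$ is a tree of embedded spheres, meeting transversely and without triple points.*
2. *For every neighbourhood $U$ of $P$ there is an invariant symplectic form $\tilde\omega$ on $\tilde X$ that equals $\pi^*\omega$ off $\pi^{-1}(\Sigma^*\cup U)$, and equals it as an area form on $\pi^{-1}(\Sigma^*\setminus U)$. On $\pi^{-1}(O)$ it is Kähler for an invariant complex structure in which $\pi^{-1}(\Sigma)$ is a complex curve.*

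In particular, $\pi^{-1}(\Sigma^*)$ and the spheres are symplectic, and the spheres intersect positively.

**Theorem C.** *Let $V$ and $W$ be the resolutions of $(X/G,\omega)$ and $(\tilde X/G,\tilde\omega)$. For suitable auxiliary choices in their construction, successively blowing down symplectic $(-1)$-spheres (possibly none) reduces $W$ to a manifold diffeomorphic to $V$.*

Section 6 shows that the auxiliary choices affect neither the diffeomorphism type nor the deformation class of a resolution. Theorem A, with $U\subset O$ invariant, gives Theorem 1.1 of Chen [C]. Theorems B and C together give his Theorem 1.5. We do not treat his applications to Kodaira dimension.

### Previous work

Isolated singularities were resolved by McCarthy–Wolfson [MW] in dimension four and by Cavalcanti–Fernández–Muñoz [CFM] in all dimensions. Niederkrüger–Pasquotto [NP] treated reductions of circle actions, and Muñoz–Rojo [MR] treated homogeneous isotropy. I know of two proofs for arbitrary 4-orbifolds.

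- **Chen [C]** uses symplectic cuts along $\Sigma^*$, with a relative version computed in Hopf coordinates. He shows that the boundaries around $\Sigma^1$ are concave Seifert contact manifolds, proves an equivariant uniqueness lemma for their contact forms, and fills them with quotients of ellipsoids. He then applies [CFM].
- **Martín-Merchán and Rojo [MMR]** give a more elementary proof of a resolution theorem with no group action, in which the form is preserved only outside a neighbourhood of all of $\Sigma$. They use inflation and tameness, an intermediate closed form vanishing near $\Sigma^1$, a gluing lemma for forms, and [CFM].

### What is new

The contribution is the proof. It rests on two observations.

1. Rounding off the Kähler potential along $\Sigma^*$ gives exactly the pull-back of $\omega$ by a radial map. This replaces symplectic cutting and inflation.
2. Near a point of $\Sigma^1$, the rounded potential is uniformly close to $|x|^2$. One regularized maximum therefore fills in that point, whatever its local group. This replaces the contact geometry and the gluing of degenerate forms.

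A third regularized maximum resolves the isolated points, so no earlier symplectic resolution theorem is used. The conclusion is also slightly stronger than Chen's: the forms are Kähler near all of $\Sigma$, not only near $\Sigma^1$.

Several ingredients are borrowed. The regularized maximum is classical [D, Lemma I.5.18]. Lindsay and Panov [LP, Appendix A] used it to smooth Kähler orbifold surfaces that are semi-toric along the orbifold locus, and this is the closest precedent for our method. Polynomial invariants as charts at $\Sigma^1$, and tubes that are Euclidean there, appear in [MMR]. The outline of the proof of Theorem C is Chen's.

### Results quoted

Besides the equivariant Darboux theorem and Moser's argument [MS], we use two classical facts.

**(F1)** [ST, Ch] If a finite group $N\subset U(2)$ is generated by reflections, its invariant ring is a polynomial ring on two homogeneous generators. These induce an isomorphism $\mathbb C^2/N\cong\mathbb C^2$.

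**(F2)** [B; BHPV, Chapter III] A normal complex surface has a unique minimal resolution. Automorphisms lift to it, and every other resolution is obtained from it by blowing up points. For $\mathbb C^2/\Gamma$ with $\Gamma$ finite, the minimal resolution is a projective morphism. Its exceptional set is a normal crossing tree of smooth rational curves.

## 2. Two lemmas

Put $d^c=\frac i4(\bar\partial-\partial)$, so that $dd^c|x|^2$ is the standard symplectic form. A *Kähler potential* is a smooth real function $\varphi$ with $dd^c\varphi>0$.

**Lemma 1 (capping).** *Let $\varphi$ be a continuous function on a complex manifold, and suppose $K=\{a\le\varphi\le b\}$ is compact, where $a<b$. Suppose $\varphi$ and $\psi$ are Kähler potentials near $K$, and put $c=(a+b)/2$. For small $\delta>0$ there is a Kähler potential near $K$, a function of $\varphi$ and $\psi$ alone, equal to $c+\delta\psi$ near $\{\varphi=a\}$ and to $\varphi$ near $\{\varphi=b\}$.*

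*Proof.* Let $e=(b-a)/4$. Choose a smooth convex function $h$ with $h(s)=\max(s,0)$ for $|s|\ge e$, and choose $\delta$ with $|\delta\psi|<e$ on $K$. Put $f=\varphi-c-\delta\psi$ and $\hat\varphi=c+\delta\psi+h(f)$. This has the required values near the two levels. Since $0\le h'\le1$ and $h''\ge0$,
$$dd^c\hat\varphi=(1-h')\,\delta\,dd^c\psi+h'\,dd^c\varphi+h''\,df\wedge d^cf>0.\qquad\square$$

Extend $\hat\varphi$ by $c+\delta\psi$ on $\{\varphi<a\}$ and by $\varphi$ on $\{\varphi>b\}$. We call this *capping $\varphi$ with $\psi$ between $a$ and $b$*. It preserves all common symmetries of $\varphi$ and $\psi$.

Next let $\rho:\nu\to\Sigma^*$ be the normal bundle and $\eta=\omega|_{\Sigma^*}$. The fibre of $\nu$ is $\mathbb C/\mathbb Z_m$, with $m$ locally constant. Its transition functions are defined up to $m$-th roots of unity. Metrics, connections and holomorphic structures make sense as usual, and $\nu^m$ is an ordinary line bundle.

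**Lemma 2 (normal form).** *There exist the following invariant data.*

1. *Disjoint charts $B_p/\Gamma_p$ for $p\in P$, with $B_p\subset\mathbb C^2$ a ball, in which $\omega=dd^c|x|^2$. The group $G$ permutes them by unitary maps.*
2. *A complex structure on $\Sigma^*$, a Hermitian holomorphic structure on $\nu$ with squared norm $t$, and an identification of a disc bundle $T=\{t<R\circ\rho\}$ with a neighbourhood of $\Sigma^*$, on which $\omega$ is the Kähler form $\rho^*\eta+dd^ct$. Here $R>0$ is a smooth function on $\Sigma^*$.*

*Inside the charts the tube is Euclidean. That is, unitary coordinates $x=(z,w)$ in which a mirror is $\{w=0\}$ are holomorphic bundle coordinates, with $\rho(x)=z$ and $t=|w|^2$. Moreover $R(z)\le|z|^2$ there.*

*Proof.* For (1), apply the $\hat\Gamma_p$-equivariant Darboux theorem at one point of each orbit and transport by $G$.

Choose an invariant compatible almost complex structure that is standard near $P$. It makes $\Sigma^*$ a Riemann surface and $\nu$ a Hermitian bundle. Choose an invariant unitary connection on $\nu$ that is the trivial one near $P$, for instance the normal connection. As the base is a Riemann surface, it defines a holomorphic structure on $\nu$.

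The normal exponential map $\tau$ is Euclidean near $P$, and its derivative along the zero section is the identity. Hence $\tau^*\omega$ and $\omega_\nu=\rho^*\eta+dd^ct$ agree at every point of the zero section, and agree identically over the part of $\Sigma^*$ near $P$. The fibrewise radial homotopy gives an invariant 1-form $\beta$ with $d\beta=\tau^*\omega-\omega_\nu$, vanishing in the same places.

The Moser vector field of $\omega_\nu+s\,d\beta$ therefore vanishes on the zero section and is supported over a compact subset of $\Sigma^*$. Cut it off invariantly outside an arbitrarily thin tube. Its flow gives an equivariant diffeomorphism $\theta$ of $X$, equal to the identity on $\Sigma$ and near $P$, with $(\theta\tau)^*\omega=\omega_\nu$ near the zero section. Use $\theta\tau$ as the tubular neighbourhood, and shrink the balls and the tube. $\square$

Let $O$ be the union of $T$ and the charts. Their complex structures agree on overlaps, so **$\omega$ is Kähler on $O$**.

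Off the zero section put $\alpha=d^c\log t$. Locally $\alpha$ is $\frac12d\arg w$ plus a form pulled back from the base. So $d\alpha=\rho^*\kappa$ for a 2-form $\kappa$, and $\alpha$ is preserved by every map that moves points along the rays of the fibres. For a function $\mu(t)$ set
$$\omega_\mu=\rho^*\eta+d(\mu\alpha)=\rho^*\eta+\mu\,\rho^*\kappa+\mu'\,dt\wedge\alpha.\tag{1}$$
For $\mu=t$ this is $\omega$. In particular $\eta+s\kappa>0$ wherever $0\le s<R$. Formula (1) gives three facts, valid off the zero section wherever $0<\mu<R$ and $\mu'>0$.

- **(a)** $\omega_\mu$ is Kähler.
- **(b)** $\omega_\mu$ is the pull-back of $\omega$ by the radial map $t\mapsto\mu(t)$.
- **(c)** If $\mu=tg'(t)$, then $\omega_\mu=\rho^*\eta+dd^cg(t)$.

## 3. Proof of Theorem A

### The orbifold $|X|$

Let $p\in P$. By (F1), two homogeneous invariants of $N_p$ give a map $y=F(x)$ identifying $\mathbb C^2/N_p$ with $\mathbb C^2$. For $p\in\Sigma^0$ take $y=x$.

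We may assume that $\hat\Gamma_p$ acts unitarily on $y$. Indeed, it normalizes $N_p$, so it acts on the ideal $\mathfrak m$ of invariants vanishing at $0$. Take for $F$ a homogeneous basis of a $\hat\Gamma_p$-invariant graded complement of $\mathfrak m^2$ in $\mathfrak m$, orthonormal for an invariant inner product. Transport this choice along the $G$-orbit of $p$.

The group $\Gamma_p/N_p$ acts freely off $y=0$. For if $\gamma x=nx$ with $x\ne0$ and $n\in N_p$, then $n^{-1}\gamma$ is a reflection or the identity, so $\gamma\in N_p$.

Define an orbifold $Y$, with the same underlying space as $X$, by these charts:

- off $\Sigma$, those of $X$;
- along $\Sigma^*$, the coordinates $(z,v)=(z,w^m)$, so that $T$ is a disc bundle in $\nu^m$ with squared norm $t^m$;
- at $p\in P$, the chart $F(B_p)$ with group $\Gamma_p/N_p$.

Near a nonzero point of a mirror, $F$ is an injective holomorphic function of $(z,v)$, hence a biholomorphism. So the charts are compatible. Thus $Y$ is a $G$-orbifold with isolated singularities, and it is complex on $O$. Each $\Sigma_i$ is a complex curve in $O$: it is part of the zero section in $T$, and a finite image of mirrors near $P$.

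The form $\omega$ blows up in the coordinate $v$. As in [C, Remark 1.2(1)], the theorem requires the normal radius to be rescaled when $Y$ is identified with the underlying space of $X$. We make this precise.

Call $\Psi:Y\to X$ a *stretch* if it is the identity off $T$ and moves points of $T$ along rays by $t\mapsto\lambda(z,t)$. Here $\lambda$ must be smooth and invariant, with
$$\partial_t\lambda>0\ \text{ for }t>0,\qquad\lambda=t\ \text{ for }t\ge R(z)/2,\qquad\lambda=k(z)\,t^m\ \text{ near }t=0.$$
A stretch is an equivariant homeomorphism preserving $O$. It is the identity on $\Sigma$ and a diffeomorphism off $\Sigma^*\cup\Sigma^1$. Two stretches that agree near $P$ differ by a diffeomorphism of $Y$, because near $\Sigma^*$ they differ by $v\mapsto\sqrt{k_1/k_2}\,v$.

Fix one stretch $\Psi_0$, say with $\lambda_0=R\cdot\ell(t/R)$, where $\ell(s)=s^m$ near $0$, $\ell(s)=s$ for $s\ge\frac12$, and $\ell'>0$ for $s>0$. Then $|X|$ is the underlying space of $X$ with the orbifold structure that makes $\Psi_0:Y\to|X|$ a diffeomorphism. It does not depend on $U$.

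### The form $\omega'$

In this subsection all balls are centred at the points of $\Sigma^1$. Choose, in order:

- $a>0$ such that the balls $\{|x|^2\le10a\}$ lie in $U$ and in the charts;
- an invariant, compactly supported smooth function $\chi:\Sigma^*\to[0,1]$, equal to $1$ outside the balls $\{|x|^2<a\}$;
- $\varepsilon\in(0,a)$ with $\varepsilon\le R/2$ on the support of $\chi$.

Regard $\chi$ as a function on $T$. Let $Y_1\subset Y$ be the complement of the balls $\{|x|^2\le2a\}$. Since $t<|z|^2$ in the Euclidean part of the tube, $\chi=1$ on $T\cap Y_1$.

**Step 1: cap along $\Sigma^*$.** For each $m$, cap the potential $t=|w|^2$ on $\mathbb C^*$ with $t^m$ between $\varepsilon/2$ and $\varepsilon$. The result is a function $g(t)$, equal to $3\varepsilon/4+\delta t^m$ near $0$ and to $t$ for $t\ge\varepsilon$.

Put $\mu=tg'(t)$. Positivity of $dd^cg$ says that $\mu'>0$ for $t>0$. Also $\mu=m\delta t^m$ near $0$ and $\mu=t$ for $t\ge\varepsilon$. Thus $\mu$ and $g$ are increasing and map $[0,\varepsilon]$ into itself. The function
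$$u=\chi\cdot(g(t)-t),$$
extended by zero, is therefore continuous on $Y$, with $|u|\le\varepsilon<a$.

On $Y_1\setminus\Sigma^*$ put $\Omega_1=\omega+dd^cu$. It equals $\omega$ off $T$. On $T$ it equals $\omega_\mu$ by (c), so it is Kähler by (a). Near $\Sigma^*$ it is
$$\rho^*\eta+\delta\,dd^c(t^m).$$
Since $t^m$ is the squared norm of $\nu^m$, this extends across the zero section as a Kähler form restricting to $\eta$. Hence $\Omega_1$ is symplectic on $Y_1$ and Kähler on $O\cap Y_1$.

**Step 2: cap at $\Sigma^1$.** On the chart $F(B_p)$ consider the continuous function $\varphi=|x|^2+u$. Over $Y_1$ it equals $|x|^2$ off the tubes and $|z|^2+g(|w|^2)$ in them. So there it is smooth on $Y$, and is a Kähler potential for $\Omega_1$.

Since $|u|<a$, the set $\{\varphi\ge3a\}$ lies over $Y_1$, and $\{\varphi\le4a\}$ is a compact subset of $\{|x|^2<5a\}$. Cap $\varphi$ with $|y|^2$ between $3a$ and $4a$, making the same choices at all points of a $G$-orbit. This gives a $\hat\Gamma_p$-invariant Kähler potential on the whole chart.

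We obtain an invariant symplectic form $\Omega$ on $Y$. It is Kähler on $O$ and equals $\Omega_1$ outside the balls $\{|x|^2<5a\}$.

**Step 3: stretch.** Let $\Psi$ be the stretch with $\lambda=\chi\mu+(1-\chi)\lambda_0$. It agrees with $\Psi_0$ near $P$, so it is a diffeomorphism $Y\to|X|$. Put $\omega'=\Psi_*\Omega$, and transport the complex structure of $O$ by $\Psi$.

By (b), $\Psi^*\omega=\Omega_1$ on $Y_1\setminus\Sigma^*$. Since $\Psi$ preserves the fibres of $T$ and $R(z)\le|z|^2$, it maps $\{|x|^2<5a\}$ into $\{|x|^2<10a\}\subset U$. Hence $\omega'=\omega$ off $\Sigma^*\cup U$. Finally, $\Psi$ is the identity on $\Sigma$. So $\omega'$ restricts to $\eta$ on $\Sigma^*\setminus U$, and the $\Sigma_i$ remain complex curves. $\square$

## 4. Proof of Theorem B

At each singular point $p$ of $|X|$ we have the fixed chart $y$, modelled on $S=\mathbb C^2/(\Gamma_p/N_p)$. Replace it by its preimage in the minimal resolution $\tilde S\to S$. This defines $\tilde X$ and $\pi$, independently of $U$. Fact (F2) gives the $G$-action and assertion (1).

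Given $U$, take $\omega'$ from Theorem A. Near $p$ its complex structure is the standard one in $y$, and it has a potential $\varphi$ that is a positive multiple of $|y|^2$.

By (F2), $\tilde S$ embeds in some $\mathbb C^k\times\mathbb P^l$ and so inherits a Kähler form $\Theta$. The induced map $\mathbb C^2\setminus0\to\mathbb C^k\times\mathbb P^l$ is given by polynomials $f_i$ and coprime polynomials $g_j$. As the map is regular, the $g_j$ have no common zero off the origin. Thus $\Theta$ pulls back to $dd^c\psi$, where
$$\psi=\sum|f_i|^2+\log\sum|g_j|^2.$$
Average $\Theta$ and $\psi$ over $\hat\Gamma_p$, and transport them along the orbit of $p$.

On the punctured chart, cap $\varphi$ with $\psi$ between two levels so small that the change takes place inside $U$. Near the puncture the new Kähler form is a positive multiple of $\Theta$. It therefore extends as a Kähler form over the exceptional set. This is $\tilde\omega$, and assertion (2) follows from Theorem A. $\square$

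We record what the construction gives when transported back by $\Psi$.

> **(∗)** $(\tilde X,\tilde\omega)$ is equivariantly symplectomorphic to $(\tilde Y,\tilde\Omega)$, where $\tilde Y$ is the minimal resolution of $Y$, and $\tilde\Omega$ is Kähler over $O$ and equals $\omega$ outside the preimage of a compact subset of $O$.

## 5. Proof of Theorem C

In complex geometry the statement follows from (F2). Two lemmas transfer it to the symplectic setting. The first compares our resolution with the one defined by a given complex structure.

**Lemma 3.** *Let $(Z,\omega)$ be a closed symplectic 4-orbifold with singular set $\Sigma$. Let $J$ be a compatible complex structure on an open set containing $\Sigma$ and a compact complex curve $E$. Let $|Z|_J$ be the underlying space, with its complex analytic structure on that open set, and let $W_J$ be its minimal resolution. For a suitable normal form, the symplectic resolution of $Z$ can be identified with $W_J$ so that its form tames $J$ near the preimage of $\Sigma\cup E$.*

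*Proof.* We may replace $\omega$ by a symplectomorphic form. Let $E'$ be the union of the components of $E$ not contained in $\Sigma$. The set $Q=P\cup(E'\cap\Sigma)$ is finite.

*Charts.* At $q\in Q$ take a holomorphic chart in which $\Gamma_q$ is unitary and $\omega=dd^c(|x|^2+f)$, with $f=O(|x|^3)$ invariant under $\Gamma_q$. Cutting off $f$ near the origin at scale $s$ changes $\omega$ by an exact $(1,1)$-form of size $O(s)$. By Moser's argument we may thus assume that $\omega$ is Euclidean in these holomorphic charts.

*Tube.* Along $\Sigma^*$ take holomorphic charts $(z,w)$ in which $\mathbb Z_m$ acts linearly on $w$ alone. Then $(z,v=w^m)$ are coordinates on $|Z|_J$. Choose a Hermitian metric on $|Z|_J$ near $\Sigma^*$ that is $|dz|^2+|dv|^2$ in the Euclidean charts. Let $\rho$ be its normal projection onto $\Sigma^*$.

Each chart defines a map to $\nu$ by $(z,w)\mapsto w\,\partial_w|_{\rho(z,v)}$. In another chart $w'=w\,h(z,v)$, with $h$ holomorphic and nowhere zero, and this map is multiplied by $h/(h\circ\rho)$. Patch these maps by a partition of unity pulled back by $\rho$, using only Euclidean charts near $Q$. The result has the local form
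$$(z,w)\mapsto(\rho,\ H w),\qquad\text{and induces}\qquad(z,v)\mapsto(\rho,\ H^m v),$$
where $H$ is a smooth function of $(z,v)$ equal to $1$ on $\Sigma^*$.

Its inverse $\tau$ is a tubular neighbourhood. It is Euclidean near $Q$ and, since $m\ge2$, has derivative the identity along the zero section. It also induces a diffeomorphism between neighbourhoods of $\Sigma^*$ in $\nu^m$ and in $|Z|_J$, whose derivative along $\Sigma^*$ is complex linear.

*Comparison.* Apply the Moser step of Lemma 2 to $\tau$, with the normal connection of the Kähler metric. The diffeomorphism $\theta$ is supported in a thin tube over a compact subset of $\Sigma^*\setminus Q$, so we may take it to be the identity near $E'$. Replace $\omega$ by $\theta^*\omega$. The charts and $\tau$ now constitute a normal form.

Let $I$ be its complex structure on $O$. The associated orbifold $Y$ is smoothly $|Z|_J$. We have $I=J$ near $Q$, and also on the tangent spaces of $Y$ at points of $\Sigma^*$. Hence $\tilde Y=W_J$. Shrink $O$ so that $I=J$ near $O\cap E'$.

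By (∗), $\tilde\Omega$ is $I$-Kähler over $O$. At points of $E'\setminus O$ it equals $\omega$, which is compatible with $J$ there. So $\tilde\Omega$ is compatible with $J$ at every point over $\Sigma\cup E$. Taming is an open condition. $\square$

The second lemma is blowing down for tame forms, in the spirit of McDuff–Polterovich [MP]. We include a proof.

**Lemma 4.** *Let $(M,\sigma)$ be a closed symplectic 4-manifold, and let $J$ be a complex structure on an open set $A$, tamed by $\sigma$. Let $M\to M'$ contract a holomorphic $(-1)$-sphere $C\subset A$. Then $M'$ has a symplectic form that tames $J$ on the image of $A$ and makes $M'$ a symplectic blow-down of $(M,\sigma)$.*

*Proof.* Take a small holomorphic coordinate ball at the image of $C$. Put $t=|x|^2$ and $\alpha=d^c\log t$. The form $d\alpha$ extends over $C$ as the pull-back of a Fubini–Study form. Choose $k>0$ so that the Kähler form $\sigma_0=d((k+t)\alpha)$ gives $C$ the same area as $\sigma$. Then $\sigma_0-\sigma=d\beta$ on the blown-up ball.

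Let $L$ be $\log t$ times a cut-off function supported in the ball and equal to $1$ near $C$. Then $dd^cL$ is bounded. Put $\chi=\chi_0(\varepsilon^2L)$, where $\chi_0$ is smooth, nonincreasing, $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. Define
$$\begin{aligned}\sigma_1&=\sigma+d\big(\chi\beta+\varepsilon(1-\chi)\,d^cL\big)\\&=(1-\chi)\sigma+\chi\sigma_0+\varepsilon(1-\chi)\,dd^cL+\varepsilon^2|\chi_0'|\,\big(\varepsilon\,dL\wedge d^cL-dL\wedge\beta\big).\end{aligned}$$

Evaluate this on $(\xi,J\xi)$, where $\xi$ is a unit vector for a fixed Hermitian metric, and put $q^2=dL(\xi)^2+dL(J\xi)^2$ with $q\ge0$. The last bracket is at least $\varepsilon q^2/4-Kq\ge-K^2/\varepsilon$, with $K$ independent of $\varepsilon$. So the last two terms are at least $-O(\varepsilon)$. The sum of the first two is bounded below by a positive constant.

Thus $\sigma_1$ tames $J$ for small $\varepsilon$. So does the segment from $\sigma$ to $\sigma_1$, and by Moser's argument the two forms are symplectomorphic.

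Now $\sigma_1=d((k+t)\alpha)$ on some set $\{t<2t_0\}$. Choose $\mu$ with $\mu'>0$, equal to $t$ near $0$ and to $k+t$ for $t\ge t_0$. On the corresponding ball in $M'$ use the Kähler form
$$d(\mu\alpha)=\mu\,d\alpha+\mu'\,dt\wedge\alpha.$$
The radial map $t\mapsto\mu(t)$ identifies this with a standard symplectic ball, attached by $t\mapsto k+t$. That is the definition of the symplectic blow-down [MS, §7.1]. $\square$

**Proof of Theorem C.** Apply Lemma 2 to $X/G$, and use this normal form to construct $V$. Its pull-back to $X$ gives an invariant compatible complex structure $J$ on a neighbourhood $O'$ of the preimage of the singular set of $X/G$.

Near $\Sigma$ this pull-back is a normal form for $X$. Indeed, the points of $P$ lie over the corresponding finite set of $X/G$. Where $\Sigma^*$ passes through another point over that finite set, its tube is Euclidean and so extends across the point. Use this normal form, with $O\subset O'$, to construct $\tilde X$.

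By (∗), the orbifold $Z=\tilde Y/G\cong\tilde X/G$ is $J$-Kähler over all of $O'/G$. This region contains the singular set of $Z$ and the image $E$ of the exceptional set of $\tilde Y$. Lemma 3 identifies $W$ with $W_J$.

Over $O'/G$, the map $W_J\to X/G$ is a resolution of the underlying complex surface, and $V$ is its minimal resolution. By (F2), $W_J\to V$ is a sequence of contractions of holomorphic $(-1)$-spheres. All contracted curves lie over $E$ or over the singular set of $Z$, so the form of $W$ tames $J$ near them. Apply Lemma 4 to each contraction in turn. $\square$

## 6. Independence of the choices

**Proposition 5.** *Up to equivariant diffeomorphism and symplectic deformation, $(|X|,\omega')$ and $(\tilde X,\tilde\omega)$ depend only on $(X,\omega)$ and the action.*

*Proof.* It suffices to treat $(Y,\Omega)$ and $(\tilde Y,\tilde\Omega)$. A normal form determines $Y$ and $\tilde Y$. The forms built from it, or from a shrinking of it, are invariant, Kähler over $O$, and equal to $\omega$ outside $O$. These conditions are convex.

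The proof of Lemma 2 reproduces any normal form, after shrinking, from three inputs: its charts, its complex structure extended to a compatible almost complex structure on $X$, and its connection. This is because the rays of $T$ are geodesics, being the gradient lines of $\sqrt t$, whose gradient has unit length.

Any two sets of inputs are joined by a smooth path. A Darboux chart at $p$ amounts to an invariant compatible complex structure on the tangent space, together with an equivariant symplectic germ whose derivative is the identity. The former range over a connected space. Two of the latter differ by a germ $f$ that is joined to the identity by $f(sx)/s$. The almost complex structures and connections are then interpolated by partitions of unity on metrics and on connections.

Carry out the construction along such a path, with constants uniform in the parameter. We obtain smooth families of closed symplectic $G$-orbifolds and $G$-manifolds, which are smoothly products near $P$ and its preimage. Ehresmann's theorem trivializes the underlying families equivariantly. $\square$
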